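\documentclass[12pt,leqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}

\begin{document}

\title[Deformations without splitting]{Topological triviality of deformations without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a deformation $F$ of a real analytic function germ, with singular locus of any dimension, becomes topologically trivial after adding the quadratic form $uv$, provided that its singularities do not split. No definite quadratic form has this property.
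\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A family of holomorphic function germs with isolated singularity is topologically trivial as soon as the singular point does not split. This is the theorem of L\^e--Ramanujam \cite{LR} and Timourian \cite{Tim} in $n\neq 3$ variables; for $n=3$ see the recent preprint \cite{OAI}. Much less is known over $\bR$, especially for non-isolated singularities. Starting from Manolescu's question on the Milnor fibre homology in real families with constant Jacobian ideal, Joi\c ta, Stockinger and Tib\u ar \cite{JST} found conditions under which the fibres in a fixed ball do not change, see also \cite{CJT}. They leave aside the stronger property, and point out that it is wide open:

\smallskip
\noindent
\textbf{\emph{Question}}. \emph{Is a deformation of a real analytic function germ with arbitrary singular locus topologically trivial when its singularities do not split?}
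\smallskip

For isolated real singularities, King \cite{Ki} showed that the answer is negative in general, and positive if the family of zero sets is assumed to be trivial; other criteria are given in \cite{Fu}, \cite{AdS}. For non-isolated singularities, the isotopy theorems of Thom--Mather \cite{Mat} and Bekka \cite{Be} need regularity conditions between the singular locus and the smooth part of the zero set. Parusi\'nski \cite{Pa} avoids such conditions, but only for linear families $f+tg$. Over $\bC$, singular loci of dimension one have been treated by Fern\'andez de Bobadilla \cite{Fe}, see also \cite{ET}.

We show here that the answer is positive, in all dimensions and for all singular loci, once a single hyperbolic plane is added to the function.

\medskip

By \emph{deformation} we mean an analytic germ $F:(\bK^n\times \bK,0)\to(\bK,0)$, $\bK=\bR$ or $\bC$, such that each $F_t(x):=F(x,t)$ vanishes and is singular at $0$. As in \cite{JST} we write $\widetilde F=(F,t)$, so that $\Sing \widetilde F=\{\partial_xF=0\}$. The deformation is \emph{topologically trivial} if there is a homeomorphism germ $(x,t)\mapsto(\Phi_t(x),t)$ with $\Phi_0=\id$, $\Phi_t(0)=0$ and $F_t\circ\Phi_t=F_0$. In the expression $F+uv$, the letters $u,v$ denote two new variables.

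\begin{definition}\label{d:nosplit}
A real deformation $F$ is \emph{without splitting} if:
\begin{itemize}
\item[(a)] $\Sing\widetilde F$ is contained in $F^{-1}(0)$ and has a Whitney stratification in which the $t$-axis is a stratum;
\item[(b)] for some tube system of this stratification (cf.\ \S\ref{ss:tubes}) and for each stratum $Y$, the restrictions of $F$ to the fibres of the retraction $\pi_Y$ have no critical points outside $\Sing\widetilde F$.
\end{itemize}
\end{definition}

Thus (a) says that the singular locus does not split, and (b) says that the transversal singularities do not split. No Whitney condition is imposed on $F^{-1}(0)\m\Sing\widetilde F$. For isolated singularities we recover King's ``no coalescing of critical points''. We will say that $F$ is \emph{Thom regular} if (a) holds and Thom's condition (a$_F$) holds along the strata of dimension $\ge2$. This implies (b), but is strictly stronger (Lemma \ref{l:thom} and Example \ref{ex:notthom}).

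\begin{theorem}\label{t:main}
Let $F$ be a real analytic deformation without splitting. Then $F+uv$ is topologically trivial, by a trivialisation which preserves the strata of the singular locus.
\end{theorem}

It follows that a Thom regular deformation is itself topologically trivial if the Hessian of $F_0$ at the origin is indefinite (Corollary \ref{c:hessian}). It also follows, with no hypothesis on the Hessian, that the homology of the local Milnor fibres is constant along the singular locus as $t$ varies (Corollary \ref{c:fibres}). The hypothesis on the added quadratic form is optimal:

\begin{theorem}\label{t:sharp}
There is a polynomial deformation $F$ on $\bR^6$, with $\Sing\widetilde F$ equal to the $t$-axis and $|\partial_tF|\le C\|x\|^{1/2}\|\partial_xF\|$, such that for any $r\ge0$ and any $t\ne0$ the germs $F_0+y_1^2+\cdots+y_r^2$ and $F_t+y_1^2+\cdots+y_r^2$ are not topologically right equivalent.
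\end{theorem}

Applying this to $F$ and to $-F$, we see that a nondegenerate quadratic form trivialises all deformations without splitting if and only if it is indefinite.

\medskip

Our second criterion is analytic and holds over both fields. It uses the inequality of L\^e--Saito \cite{LS} and Parusi\'nski \cite{Pa}, which, like the condition of \cite{JST}, is required only away from the origin:
\begin{equation}\label{eq:LS}
\left\{
\begin{aligned}
\quad & \Sing\widetilde F=\Sing F_0\times\bK, \mbox{ and for any } (x_0,t_0)\in \Sing\widetilde F \mbox{ with } x_0\ne0,\\
\quad & |\partial_tF|\,/\,\|\partial_xF\|\to0 \ \mbox{ when } (x,t)\to(x_0,t_0),\ (x,t)\notin\Sing\widetilde F.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{t:LS}
If the $\bK$-analytic deformation $F$ satisfies \eqref{eq:LS}, then $F+uv$ has a topological trivialisation which fixes $\Sing F_0\times\{0\}$ pointwise.
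\end{theorem}

Over $\bC$ the converse holds too, and both properties amount to the constancy of an Euler characteristic (Corollary \ref{c:iff}). The same invariant, taken on the complexification, yields a real ``$\mu$-constant'' theorem (Corollary \ref{c:realmu}). In the real setting our results fit together as follows:
\begin{equation}\label{eq:schema}
\framebox{\scriptsize{$\mu$-constant over $\bC$}}\Longrightarrow
\framebox{\scriptsize{Thom regular}}\Longrightarrow
\framebox{\scriptsize{without splitting}}\Longrightarrow
{\setlength{\fboxrule}{1pt}\fbox{\scriptsize{$F+uv$ trivial}}}
\end{equation}

For isolated singularities in high dimensions, Theorem \ref{t:main} can also be obtained from \cite{Ki} and the h-cobordism theorem. Our proof uses neither. We replace $F_t+uv$ by the family $F(x,s)+w(s-t)$, which is \emph{linear} in $t$ but has a moving singular locus. Following Parusi\'nski's idea for linear families, we integrate a vector field which controls the coefficient $w$ of $t$. The resulting flow is discontinuous, but only along the arcs described by the singular points, and these arcs can be shrunk to points without changing the function. The use of an extra variable for shrinking an arc goes back to Andrews and Curtis \cite{AC}.

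We do not settle whether a real deformation with $\mu$-constant complexification is topologically trivial when the Hessian of $F_0$ is semi-definite. Theorem \ref{t:sharp} shows that this cannot follow from the real Thom condition alone.

\section{The linear model of a deformation}\label{s:linear}

Theorems \ref{t:main} and \ref{t:LS} are deduced from one general statement. Let $U\subset\bK^n$ be open, let $Z\subset U$ be a closed subset containing $0$, and let $\eta>0$. We set
$$D:=\{s\in\bK \mid |s|<4\eta\},\qquad I:=\{t\in\bK\mid |t|\le\eta\}.$$
Let $E:U\times D\to\bK$, $E_s(y)=E(y,s)$, be a continuous function whose derivative $\partial_sE$ exists and is continuous. We assume that $E$ is $C^\infty$ on $(U\m Z)\times D$, and holomorphic there if $\bK=\bC$.

\begin{theorem}\label{t:core}
Suppose that there exist:
\begin{itemize}
\item[(A)] a continuous function $m\ge|\partial_sE|$ on $U\times D$, with zero set $Z\times D$ and $C^\infty$ elsewhere;
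\item[(B)] a $C^\infty$ map $e:(U\m Z)\times D\to\bK^n$ such that $\partial_yE\cdot e=1$;
\item[(C)] a family $\Lambda$ of real $C^\infty$ functions separating the points of $U$, such that for any $\lambda\in\Lambda$ the product $mL_\lambda$ tends to $0$ at each point of $Z\times D$, where
$$L_\lambda(y,s):=\max_{c\in\bK,\,|c|\le1}\bigl|d_y\lambda(c\,e(y,s))\bigr|.$$
\end{itemize}
Then there is a homeomorphism germ $(z,t)\mapsto(\Phi_t(z),t)$ of $(\bK^{n+2}\times\bK,0)$ such that $\Phi_0=\id$, $\Phi_t(y,0,0)=(y,0,0)$ for $y\in Z$, and
$$(E_t+uv)\circ\Phi_t=E_0+uv.$$
\end{theorem}

For $t\in I$ we consider on $U\times D\times\bK$ the function
$$G_t(y,s,w):=E(y,s)+w(s-t).$$
For $y\in Z$ let $A_y:=\{y\}\times\{|s|\le3\eta\}\times\{0\}$, and let $A:=\bigcup_{y\in Z}A_y$.

\subsection{The flow}\label{ss:flow}
Choose a $C^\infty$ function $\beta:D\to[0,1]$ equal to $1$ on $\{|s|\le2\eta\}$, with compact support in $\{|s|<3\eta\}$. Choose a $C^\infty$ function $\vartheta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Let $\theta:=\vartheta(|w|/m(y,s))$ if $y\notin Z$, and $\theta:=1$ if $y\in Z$.

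For $t\in I$ we consider the following system on the complement of $A$, with time $\tau\in[0,1]$:
\begin{equation}\label{eq:ode}
\dot y=t\beta(1-\theta)\,w\,e,\qquad
\dot s=t\beta\theta\,\frac{w}{w+\partial_sE},\qquad
\dot w=t(1-\beta)\,\frac{w}{s-\tau t}.
\end{equation}
Each right hand side is understood to be $0$ where its cut-off factor vanishes. Where $\beta\theta\ne0$ we have $w\neq 0$ and $|\partial_sE|\le|w|/2$. Where $\beta\ne1$ we have $|s-\tau t|>\eta$. The system is therefore well defined.

\begin{lemma}\label{l:unique}
The solutions of \eqref{eq:ode} are locally unique and depend continuously on the initial point and on $t$. The function $G_{\tau t}(y,s,w)$ is constant along them.
\end{lemma}

\begin{proof}
The system is $C^\infty$ where $y\notin Z$, and also where $|s|>3\eta$. The remaining points of the complement of $A$ have $y\in Z$ and $w\ne0$. Near such a point $\theta\equiv1$, because $m$ is continuous and vanishes on $Z\times D$. There the system is continuous, $\dot y=0$, and for each fixed $y$ the other two equations are $C^\infty$ in $(s,w,\tau)$. This gives uniqueness, and for a continuous system uniqueness implies continuous dependence \cite[Ch.~V, Theorem 2.1]{Ha}. Finally,
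$$\frac{d}{d\tau}G_{\tau t}=t\beta(1-\theta)w+t\beta\theta w+t(1-\beta)w-tw=0.$$
\end{proof}

Let $B\subset U$ be a closed ball centred at $0$, and let $B'$ be the concentric open ball of half the radius.

\begin{lemma}\label{l:small}
There is $w_0>0$ such that any solution which starts in $(B'\times D\times\{|w|<w_0\})\m A$, at time $0$ or at time $1$, is defined on all of $[0,1]$. If $(y,s,w)$ is its initial point, then
\begin{equation}\label{eq:est}
\|y(\tau)-y\|\le\omega(|w|),\qquad |s(\tau)|\le\max\{3\eta,|s|\},\qquad |w|/3\le|w(\tau)|\le3|w|,
\end{equation}
where the function $\omega$ is independent of $t$ and of the solution, and $\omega(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
We have $|\dot w|\le|w|$, and $\dot s=0$ near $\{|s|\ge3\eta\}$. This gives the last two estimates. For $\lambda\in\Lambda$, the derivative of $\lambda(y(\tau))$ vanishes unless $y(\tau)\notin Z$ and $|s(\tau)|\le 3\eta$, and in that case
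$$\Bigl|\frac{d}{d\tau}\lambda(y(\tau))\Bigr|\le\eta\min\{|w(\tau)|,3m\}\,L_\lambda .$$
By (C), the product $mL_\lambda$ is as small as we wish in a neighbourhood of the compact set $(Z\cap B)\times\{|s|\le3\eta\}$. On the rest of $B\times\{|s|\le3\eta\}$ the function $L_\lambda$ is bounded. Hence, as long as $y(\tau)\in B$, the variation of $\lambda(y(\tau))$ tends uniformly to $0$ with $w$.

Let $\delta>0$. By compactness there are $\lambda_1,\dots,\lambda_k\in\Lambda$ and $c>0$ such that $\max_i|\lambda_i(y')-\lambda_i(y'')|\ge c$ whenever $y',y''\in B$ and $\|y'-y''\|\ge\delta$. This proves the first estimate as long as $y(\tau)\in B$. For $w_0$ small, $y(\tau)$ therefore never reaches $\partial B$. A solution with $w\ne0$ then stays in a compact subset of the complement of $A$, and a solution with $w=0$ is constant. In both cases it is defined on $[0,1]$.
\end{proof}

Let $\Psi_t$ be the flow map from time $0$ to time $1$, and $\Psi_t^{-1}$ the one from time $1$ to time $0$. We extend both by the identity on $A$. Then $\Psi_0=\id$ and
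\begin{equation}\label{eq:Psi}
G_t\circ\Psi_t=G_0.
\end{equation}
These maps need not be continuous along $A$. However, \eqref{eq:est} shows that for $y\in Z\cap B'$:
\begin{equation}\label{eq:accum}
\mbox{if } z_k\to z\in A_y \mbox{ and } t_k\in I, \mbox{ then } \dist\bigl(\Psi_{t_k}^{\pm1}(z_k),A_y\bigr)\to0.
\end{equation}

\subsection{Shrinking the sets $A_y$}\label{ss:shrink}

\begin{lemma}\label{l:shrink}
There is a continuous map $C(z,t)=(C_t(z),t)$ from $U\times D\times\bK\times I$ to $U\times\bK^2\times I$ such that:
\begin{itemize}
\item[(a)] $(E_t+uv)\circ C_t=G_t$;
\item[(b)] $C_t^{-1}(y,0,0)=A_y$ for $y\in Z$, and any other fibre of $C_t$ has at most one point;
\item[(c)] $C$ is proper and surjective over some neighbourhood of $\{0\}\times I$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the continuous coordinates
$$p:=s-t,\qquad q:=w+\int_0^1\partial_sE\bigl(y,t+r(s-t)\bigr)\,dr,$$
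in which $G_t=E_t(y)+pq$. Note that $q=w$ if $y\in Z$. These coordinates identify the source of $C$ with the open subset $\{|p+t|<4\eta\}$ of $U\times\bK^2\times I$. On the whole of $U\times\bK^2\times I$ we define
$$\sigma:=\bigl(\dist(y,Z)+|q|+(|p+t|-3\eta)_+\bigr)^{1/2},\qquad
\kappa(y,p,q,t):=(y,\ \sigma p,\ q/\sigma,\ t),$$
where $a_+=\max\{a,0\}$, and $q/\sigma:=0$ if $\sigma=0$. The map $\kappa$ is continuous because $|q/\sigma|\le|q|^{1/2}$, and the zero set of $\sigma$ is $A\times I$. Let $C$ be the restriction of $\kappa$. Then (a) is clear.

Fix $y$, $t$ and $(p,q)\ne(0,0)$, and consider the curve $r\mapsto(rp,q/r)$, $r>0$. Such curves are injectively parametrised and form a partition of $\bK^2\m\{0\}$. Define $g(r)\ge0$ by
$$g(r)^2=r^2\dist(y,Z)+r|q|+r^2(|rp+t|-3\eta)_+ .$$
The map $\kappa$ sends the point of parameter $r$ to the point of parameter $g(r)$ on the same curve if $g(r)>0$, and to $(0,0)$ if $g(r)=0$. The function $r\mapsto|rp+t|-3\eta$ is convex and negative at $0$, so its positive part is non-decreasing. Thus $g$ is non-decreasing, and strictly increasing where it is positive. Its limits at $0$ and at $\infty$ are $0$ and $\infty$. Every point of the curve therefore has exactly one preimage. The preimage of $(0,0)$ consists of $(0,0)$ and of the zeros of $\sigma$. This proves (b) and the surjectivity of $\kappa$.

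Let $y$ stay in a compact subset of $U$, and let $\sigma p$ and $q/\sigma$ be bounded. Since $\sigma^2\ge|p|-4\eta$, the variable $p$ is bounded. Then $\sigma^2\le\mathrm{const}+|q|$, so $q$ is bounded as well. Hence $\kappa$ is proper. As $\kappa^{-1}(\{0\}\times I)=A_0\times I$ lies in the open set $\{|p+t|<4\eta\}$, we get (c).
\end{proof}

\subsection{Proof of Theorem \ref{t:core}}
On a neighbourhood of $A_0\times I$ consider the maps
$$(z,t)\mapsto C_t(\Psi_t(z)),\qquad (z,t)\mapsto C_0(\Psi_t^{-1}(z)).$$
Both are equal to $(y,0,0)$ when $z\in A_y$. They are continuous where $z\notin A$ by Lemma \ref{l:unique}, and where $z\in A$ by \eqref{eq:accum}.

By Lemma \ref{l:shrink}(c), the maps $C$ and $C_0\times\id_I$ are quotient maps over a neighbourhood of $\{0\}\times I$, and the preimages of small neighbourhoods of $\{0\}\times I$ are arbitrarily small neighbourhoods of $A_0\times I$. By Lemma \ref{l:shrink}(b), the formulas
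$$\Phi_t\circ C_0=C_t\circ\Psi_t,\qquad \Phi'_t\circ C_t=C_0\circ\Psi_t^{-1}$$
thus define maps $\Phi_t$ and $\Phi'_t$ near $0$ which are continuous in all variables, including $t$. They fix the points $(y,0,0)$ with $y\in Z$, they are inverse to each other, and $\Phi_0=\id$. By Lemma \ref{l:shrink}(a) and \eqref{eq:Psi},
$$(E_t+uv)\circ\Phi_t\circ C_0=G_t\circ\Psi_t=G_0=(E_0+uv)\circ C_0.$$
Since $C_0$ is onto a neighbourhood of $0$, the theorem is proved. \qed

\section{Deformations without splitting}\label{s:nosplit}

In this section $\bK=\bR$. We work in a small open neighbourhood $\Omega$ of $0\in\bR^{n+1}$, and we write $S:=\Sing\widetilde F$.

\subsection{Tube systems}\label{ss:tubes}
Assume Definition \ref{d:nosplit}(a), and write $Y<X$ if $Y\subset\overline X\m X$. Whitney's condition (a) along the $t$-axis shows that, for $\Omega$ small, the norm of $dt$ on the strata is bounded from below. In particular $t$ is a submersion on each stratum. Since $F$ and $\partial_xF$ vanish on $S$, it follows that
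\begin{equation}\label{eq:dF}
dF=0 \ \mbox{ at every point of } S.
\end{equation}

A \emph{tube system} assigns to each stratum $Y$ a tubular neighbourhood $T_Y\subset\Omega$, with $C^\infty$ retraction $\pi_Y$ and tube function $\rho_Y$. One requires that $t\circ\pi_Y=t$ and that, for $Y<X$,
\begin{equation}\label{eq:control}
\pi_Y\circ\pi_X=\pi_Y,\qquad\rho_Y\circ\pi_X=\rho_Y\qquad\mbox{near } X\cap T_Y.
\end{equation}
Tube systems exist by \cite[\S7]{Mat}. Condition (b) of Definition \ref{d:nosplit} means that $(F,\pi_Y)$ is a submersion on $T_Y\m S$, and it persists when the tubes are shrunk.

Recall that Thom's condition (a$_F$) holds along $Y$ if, for any $z\in Y$, any limit of $dF/\|dF\|$ along a sequence in $\Omega\m S$ tending to $z$ vanishes on the tangent space $T_zY$.

\begin{lemma}\label{l:thom}
A Thom regular deformation is without splitting.
\end{lemma}

\begin{proof}
Take any tube system. If $\dim Y=1$, the fibres of $\pi_Y$ are open in the fibres of $t$, so (b) holds by the definition of $S$. Let $\dim Y\ge2$, and suppose that critical points of $(F,\pi_Y)$ outside $S$ accumulate at $z\in Y$. Some limit of $dF/\|dF\|$ then vanishes on $\ker d_z\pi_Y$. It also vanishes on $T_zY$, which is absurd. Hence (b) holds after shrinking $T_Y$.
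\end{proof}

We need two vector fields. For the first one we regard $\Omega\m S$ as one more stratum. By \cite[\S\S9--10]{Mat} there is a \emph{controlled} lift $\xi$ of $\partial/\partial t$. This is a vector field, tangent to each stratum and $C^\infty$ on it, such that $dt(\xi)=1$, and such that $d\pi_Y(\xi)=\xi\circ\pi_Y$ and $d\rho_Y(\xi)=0$ near each $Y$. It has a continuous local flow, which is $C^\infty$ on each stratum and commutes with $\pi_Y$ near $Y$.

We may take $\xi$ \emph{bounded}. Indeed, Mather constructs it on a stratum $X$ as a convex combination of local lifts of $\partial/\partial t$, and of local lifts through $(\pi_Y,\rho_Y)$ of the field already defined on strata $Y<X$. The former can be chosen bounded. By the Whitney conditions, the latter can be chosen within distance $1$ of $\xi\circ\pi_Y$ in a thin enough neighbourhood of $Y$. We refer to \cite{dP}, where $\xi$ is even made continuous.

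The second field is transversal to the fibres of $F$, and no bound on it is required.

\begin{lemma}\label{l:e}
If $F$ is without splitting, there is a $C^\infty$ vector field $\nu$ on $\Omega\m S$ such that $dF(\nu)=1$, $dt(\nu)=0$, and $d\pi_Y(\nu)=0$ near each stratum $Y$ of $S$.
\end{lemma}

\begin{proof}
In order of increasing dimension, choose for each $Y$ a neighbourhood $K_Y\subset T_Y$ which is closed in $\Omega\m(\overline Y\m Y)$ and meets only strata $X\ge Y$. Take it so thin that $K_X\cap K_Y=\emptyset$ if $X$ and $Y$ are not comparable, and that \eqref{eq:control} holds near $K_X\cap K_Y$ if $Y<X$.

For $z\in\Omega\m S$, the strata $Y$ such that $z\in K_Y$ form a chain, and the other sets $K_Y$ miss a neighbourhood of $z$. If the chain is empty, we choose $\nu$ near $z$ with $dF(\nu)=1$ and $dt(\nu)=0$, which is possible since $\partial_xF(z)\neq 0$. Otherwise let $X$ be its largest element. By Definition \ref{d:nosplit}(b) we can choose $\nu$ near $z$ with $dF(\nu)=1$ and $d\pi_X(\nu)=0$. Then $dt(\nu)=0$, and $d\pi_Y(\nu)=0$ for all $Y$ in the chain. We patch these local fields by a partition of unity.
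\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\phi(y,s)=(\phi_s(y),s)$ be the flow of $\xi$ starting from $\{t=0\}$. For $U$ and $\eta$ small, $\phi$ is a homeomorphism of $U\times D$ onto a neighbourhood of the origin, and $\phi_s(0)=0$. Let $Z:=U\cap\Sing F_0$. Then $\phi^{-1}(S)=Z\times D$, and $\phi$ is a diffeomorphism outside this set. We check the hypotheses of Theorem \ref{t:core} for $E:=F\circ\phi$.

\smallskip
\noindent(A). We have $\partial_sE=dF(\xi)\circ\phi$. By \eqref{eq:dF} and since $\xi$ is bounded, this function is continuous and vanishes on $Z\times D$. We take $m:=(|\partial_sE|^2+\delta(y)^2)^{1/2}$, where $\delta$ is a $C^\infty$ function on $U$ with zero set $Z$.

\smallskip
\noindent(B). We take for $e$ the pull-back by $\phi$ of the field $\nu$ of Lemma \ref{l:e}.

\smallskip
\noindent(C). Let $\Lambda$ be the set of $C^\infty$ functions $\lambda$ on $U=U\times\{0\}$ such that $\lambda=\lambda\circ\pi_X$ near $X\cap U$, for every stratum $X$ of $S$.

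For each $y_0\in U$ there are functions in $\Lambda$ which equal $1$ at $y_0$ and have arbitrarily small support. This is clear if $y_0\notin Z$. If $y_0$ lies in the stratum $Y$, take $\lambda=(\alpha\circ\pi_Y)\cdot(\gamma\circ\rho_Y)$, where $\alpha$ is a bump function on $Y$ at $y_0$, and $\gamma$ is a bump function on $\bR$ equal to $1$ near $0$. Its support meets only strata $X\ge Y$, and $\lambda\in\Lambda$ by \eqref{eq:control}. Thus $\Lambda$ separates points.

For $\lambda\in\Lambda$, define $\hat\lambda(\phi(y,s)):=\lambda(y)$. Since the flow commutes with $\pi_X$ near $X$, we have $\hat\lambda=\hat\lambda\circ\pi_X$ near $X$, hence $d\hat\lambda(\nu)=0$ there. So $L_\lambda$ vanishes identically near $Z\times D$.

\smallskip
Theorem \ref{t:core} now provides $\Phi_t$, and $(\phi_t\times\id_{\bR^2})\circ\Phi_t$ trivialises $F+uv$. It sends $(y,0,0)$ to $(\phi_t(y),0,0)$ for $y\in Z$, so it preserves the strata. \qed

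\subsection{Constancy of the local Milnor fibres}
Let $M^+(f,x)$ and $M^-(f,x)$ denote the two real Milnor fibres of $f$ at $x$.

\begin{corollary}\label{c:fibres}
Let $F$ be without splitting, and let $y\in\Sing F_0$ be close to $0$. The homotopy types of the suspensions of $M^\pm(F_t,\phi_t(y))$ are independent of $t$. In particular the groups $H_*(M^\pm(F_t,0),\mathbb Z)$ are independent of $t$.
\end{corollary}

\begin{proof}
Let $f$ be an analytic germ with $f(0)=0$, and write $uv=a^2-b^2$. Consider the set $\{f+a^2-b^2>0\}$ in $B_\e\times[-\delta,\delta]^2$, where $B_\e$ is a small closed ball and $\delta^2>\max_{B_\e}|f|$. It deformation retracts onto its slice $b=0$. This slice is the union of its parts $a\ge0$ and $a\le0$, which are contractible, as one sees by increasing $|a|$ up to $\delta$. They meet in $B_\e\cap\{f>0\}\simeq M^+(f,0)$. Our set therefore has the homotopy type of the suspension of $M^+(f,0)$.

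The sets $B_\e\times[-\delta,\delta]^2$ form a basis of neighbourhoods of $0$, and their inclusions induce homotopy equivalences. This homotopy type thus depends only on the topological right equivalence class of $f+uv$. The same holds for $M^-$, and we conclude by Theorem \ref{t:main}.
\end{proof}

\section{Analytic and numerical criteria}\label{s:criteria}

\subsection{Proof of Theorem \ref{t:LS}}
We apply Theorem \ref{t:core} to $E:=F$ and $Z:=U\cap\Sing F_0$, where $U$ is a small ball. The set $Z$ is connected and is the critical set of $F_s$, so $F_s$ vanishes on it. Hence $\partial_sF=0$ on $Z\times D$. Let $\delta$ be a real $C^\infty$ function with zero set $Z$, and put
$$m:=\bigl(|\partial_sF|^2+\delta(y)^2\|\partial_yF\|^2\bigr)^{1/2},\qquad e:=\overline{\partial_yF}\,/\,\|\partial_yF\|^2.$$
Then (A) and (B) hold. By \eqref{eq:LS}, $m\|e\|$ tends to $0$ at each point of $(Z\m\{0\})\times D$. Therefore (C) holds for the family of $C^\infty$ functions on $U$ which are constant near $0$. \qed

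\subsection{Germs which contain a hyperbolic plane}

\begin{corollary}\label{c:hessian}
Let $F$ be a deformation which satisfies \eqref{eq:LS}, or a real deformation which is Thom regular. Suppose that the Hessian of $F_0$ at $0$ is indefinite if $\bK=\bR$, and of rank $\ge2$ if $\bK=\bC$. Then $F$ is topologically trivial.
\end{corollary}

\begin{proof}
Choose linear coordinates $x=(x',x'')\in\bK^{n-2}\times\bK^2$ such that the Hessian in $x''$ is a hyperbolic plane. By the Morse lemma with parameters there are analytic coordinates $(x',u,v,t)$ in which $F=F'(x',t)+uv$. The submanifold $\{u=v=0\}=\{\partial_{x''}F=0\}$ contains $\Sing\widetilde F$, and the coordinates $(x',t)$ on it identify $\Sing\widetilde F$ with $\Sing\widetilde{F'}$. On this submanifold we have $\partial_tF=\partial_tF'$ and $\partial_{x'}F=\partial_{x'}F'$, where the derivatives of $F$ are taken in the original coordinates. Either hypothesis thus passes from $F$ to $F'$, and we apply Theorem \ref{t:LS} or Theorem \ref{t:main} to $F'$.
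\end{proof}

\subsection{The $\mu$-constant condition}
Let $F\not\equiv0$ be a holomorphic deformation. For $z\in F^{-1}(0)$ let $\mu_F(z)$ be the reduced Euler characteristic of the Milnor fibre of $F$ at $z$, and let $\mu_F:=0$ elsewhere. We use the following theorem, see \cite{LM} and \cite[Theorem 2.3]{PP}: \emph{the characteristic cycle of the constructible function $\mu_F$ is, up to sign, the normal cone of the Jacobian scheme of $F$, viewed in the cotangent bundle.} The support of this cycle thus projects onto $\Sing F$ and contains all the limits of $dF/\|dF\|$ at points of $\Sing F$. For the relation with Thom's condition see also \cite{Mas}.

\begin{corollary}\label{c:iff}
For a holomorphic deformation $F\not\equiv0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_F(x,t)$ is independent of $t$;
\item[(b)] $F$ satisfies \eqref{eq:LS};
\item[(c)] $F+uv$ has a topological trivialisation which fixes $\Sing F_0\times\{0\}$ pointwise.
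\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds, the characteristic cycle of $\mu_F$ is the product of a cycle in $T^*\bC^n$ with the zero section of $T^*\bC$. So $\Sing F$ is a product with $\bC$, and the limits of $dF/\|dF\|$ at its points vanish on $\partial/\partial t$. In particular $|\partial_tF|\le\|\partial_xF\|$ near the origin, so that $\Sing\widetilde F=\Sing F$, and (b) follows. Theorem \ref{t:LS} shows that (b) implies (c).

Assume (c). The Euler characteristic of the Milnor fibre is invariant under topological right equivalence. The trivialisation therefore carries the function $\mu$ of the constant deformation of $F_0+uv$ to $\mu_{F+uv}$. It fixes the support of the former pointwise, so the two functions coincide. By Thom--Sebastiani we have $\mu_{F+uv}(x,0,0,t)=\mu_F(x,t)$, whence (a).
\end{proof}

\begin{corollary}\label{c:realmu}
Let $F\not\equiv 0$ be a real deformation with complexification $F^c$. Suppose that $\Sing F^c$ has a complex Whitney stratification, invariant under conjugation and having the $t$-axis as a stratum, such that $\mu_{F^c}$ is constant on each stratum. Then $F$ is Thom regular, and $F+uv$ is topologically trivial over $\bR$.
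\end{corollary}

\begin{proof}
The characteristic cycle of $\mu_{F^c}$ lies in the union of the conormal bundles of the strata, so (a$_{F^c}$) holds along all of them. Along the $t$-axis this gives $|\partial_tF^c|\le\|\partial_xF^c\|$ near $0$, hence $\Sing\widetilde F=\bR^{n+1}\cap\Sing F^c$. The connected components of the real parts of the strata form a Whitney stratification of this set, and they inherit Thom's condition. We conclude by Lemma \ref{l:thom} and Theorem \ref{t:main}.
\end{proof}

\section{Examples}\label{s:examples}

The first two examples concern condition (b) of Definition \ref{d:nosplit}. The third one proves Theorem \ref{t:sharp}.

\begin{example}\label{ex:split}
Let $F(x,y,t)=y^4-tx^2y^2$. Then $\Sing\widetilde F=\{y=0\}$, so condition (a) holds. The fibre $M^-(F_t,0)$ is empty for $t=0$ and has four components for $t>0$. By the proof of Corollary \ref{c:fibres}, $F+uv$ is not topologically trivial. Condition (b) thus cannot be omitted.
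\end{example}

\begin{example}\label{ex:notthom}
Let $F(x,y,t)=\int_0^y r^2\bigl((r-t)^2+t^4\bigr)\,dr$. Again $\Sing\widetilde F=\{y=0\}$. The deformation is without splitting, because $y$ is a local coordinate on any curve transversal to this plane inside a slice $t=\mathrm{const}$. On $\{y=t\}$ we have $\partial_yF=t^6$ and $\partial_tF=t^4/6+4t^6/3$. The ratio $|\partial_tF|/|\partial_yF|$ is therefore unbounded near every point of $\Sing F_0\times\{0\}$. Both Thom's condition and the inequality of \cite{JST} fail.
\end{example}

\begin{example}\label{ex:sharp}
We construct the deformation of Theorem \ref{t:sharp} in four steps. As in King's examples \cite{Ki}, the obstruction is not homological. We use two classical facts: smooth homotopy spheres of dimensions $5$ and $6$ are standard \cite{KM}, and every smooth homology $4$-sphere bounds a compact contractible smooth manifold \cite{Ke}.

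\smallskip
\noindent\underline{Step 1. A homogeneous polynomial with acyclic Milnor fibres.}
The $2$-complex of the presentation $\langle a,b\mid a^5=b^3=(ab)^2\rangle$ is acyclic and not simply connected. Let $P$ be a smooth regular neighbourhood of it in $\bR^5$. Let $H^\pm$ be the closed hemispheres of $S^5\subset\bR^6$. Embed $P$ in $H^+$ so that it meets the equator in a small $4$-disk of $\partial P$, and set
$$M^-:=P\cup\overline{H^-\m(-P)},\qquad M^+:=-M^-,$$
with corners smoothed symmetrically. Then $S^5$ is the union of $M^+$ and $M^-$ along their common boundary $L$. By Mayer--Vietoris, $\overline{H^-\m(-P)}$ is acyclic, and $M^-$ is its boundary connected sum with $P$. Hence the manifolds $M^\pm$ are acyclic and not simply connected, and $L$ is a homology sphere.

Take an odd smooth function on $S^5$ with regular zero set $L$, negative inside $M^-$. Approximate it in the $C^1$ sense by an odd polynomial, and homogenise by powers of $\|x\|^2$. After a small isotopy of $L$, we get a homogeneous polynomial $h$ of odd degree $k\ge3$, singular only at $0$, such that $M^\pm=S^5\cap\{\pm h\ge0\}$.

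\smallskip
\noindent\underline{Step 2. Extension to a function with a single critical point.}
Let $K$ be a compact contractible manifold with boundary $L$, and let $K^\circ$ be $K$ minus an interior point. Each of $M^\pm\cup_LK$ is a homology sphere. Its fundamental group is the quotient of $\pi_1(M^\pm)$ by the normal closure of $\pi_1(L)$, and by van Kampen's theorem this is a quotient of $\pi_1(S^5)$. So $M^\pm\cup_LK$ is diffeomorphic to $S^5$.

For small $\delta>0$, consider the star-shaped block $\{\|x\|\le1,\ |h|\le\delta\}$. Its lateral boundary is $L\times[-\delta,\delta]$, with $h$ as the second coordinate, and its faces $h=\pm\delta$ are diffeomorphic to $M^\pm$. We glue $K^\circ\times[-\delta,\delta]$ along the lateral boundary. The result has two boundary components $R^\pm\cong M^\pm\cup_LK^\circ$, to which we attach $R^+\times[\delta,\infty)$ and $R^-\times(-\infty,-\delta]$. We obtain a smooth manifold $N$, on which $h$ extends by the second coordinates to a function $\varphi$ with a single critical point. The manifold $N$ has the homotopy type of $K^\circ/L$, which is simply connected and acyclic. Thus $N$ is contractible.

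Identify a punctured disk at the end of $K^\circ$ with the exterior of a ball in $\bR^5$, by inversion. By the disk theorem, this identification extends to diffeomorphisms $R^\pm\cong\bR^5$. We get a diffeomorphism between the complements of compact sets in $N$ and in $\bR^6$, which carries $\varphi$ to $x_6$. It makes the one-point compactification of $N$ a smooth homotopy $6$-sphere, hence $S^6$. By the disk theorem again, there is a diffeomorphism $N\cong\bR^6$ which agrees with the preceding one near infinity, and is the identity or a reflection near $0$.

After a linear change and a rescaling of $h$, we thus have a smooth function $\varphi$ on $\bR^6$, singular only at $0$, equal to $h$ near $0$ and to $x_6$ for $\|x\|\ge1$.

\smallskip
\noindent\underline{Step 3. Polynomial approximation.}
On $\{\|x\|\le3\}$ we have $\|\partial\varphi\|\ge2c\|x\|^{k-1}$ for some $c>0$. Let $p_1$ be a polynomial which has the same $k$-jet at $0$ as $\varphi$, and is sufficiently $C^k$-close to $\varphi$ on this ball. By Taylor's formula $\|\partial p_1\|\ge c\|x\|^{k-1}$ there. Moreover $\partial p_1/\partial x_6\ge1/2$ for $1\le\|x\|\le3$. For a large odd integer $d>\deg p_1$, let
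$$p:=p_1+x_6\bigl(\|x\|/2\bigr)^{d-1}.$$
For $\|x\|\le1$, the gradient of the added term has norm at most $d(\|x\|/2)^{d-1}\le\frac c2\|x\|^{k-1}$. Its derivative in $x_6$ is everywhere at least $(\|x\|/2)^{d-1}$, and this exceeds $2|\partial p_1/\partial x_6|$ for $\|x\|\ge3$. Hence, for some $c'>0$,
$$\|\partial p\|\ge c'\|x\|^{k-1}\ \mbox{ if }\|x\|\le1,\qquad\|\partial p\|\ge c'\|x\|^{d-1}\ \mbox{ if }\|x\|\ge1.$$
The polynomial $p^*:=d\cdot p-\sum_ix_i\,\partial p/\partial x_i$ has order $\ge k$ and degree $\le d-1$. Therefore
\begin{equation}\label{eq:euler}
|p^*(x)|\le C'\min\{1,\|x\|\}\,\|\partial p(x)\|\qquad\mbox{for all } x\in\bR^6.
\end{equation}

\smallskip
\noindent\underline{Step 4. The deformation.}
Let $F(x,t):=t^{2d}p(x/t^2)$. This is a polynomial with $F_0=x_6(\|x\|/2)^{d-1}$, and each $F_t$ is singular only at $0$. For $t\ne0$ we have $\partial_tF=2t^{2d-1}p^*(x/t^2)$ and $\partial_xF=t^{2d-2}(\partial p)(x/t^2)$. By \eqref{eq:euler},
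$$|\partial_tF|\le2C'\min\bigl\{|t|,\|x\|/|t|\bigr\}\,\|\partial_xF\|\le2C'\|x\|^{1/2}\|\partial_xF\|,$$
and the resulting inequality extends to $t=0$ by continuity.

In a product of small balls, the set $\{F_t+y_1^2+\cdots+y_r^2<0\}$ deformation retracts onto $B_\e\cap\{F_t<0\}$. For $t=0$ this is a half-ball. For $t\ne0$ the initial form of $F_t$ is a positive multiple of $h$, so this set has the homotopy type of $M^-$, which is not simply connected. As in the proof of Corollary \ref{c:fibres}, this local homotopy type is invariant under topological right equivalence. Theorem \ref{t:sharp} is proved. On the other hand, $F+uv$ is topologically trivial by Theorem \ref{t:main}.
\end{example}

\end{document}
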